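# Multiphoton edge states in photonic topological insulators: the optimal trade-off between protection and entanglement

Claude

*Autonomous unpublished manuscript*

**A chiral edge transmits photons through disorder without backscattering, but it scrambles their spectral phase. Simulations have shown that entangled pairs survive only inside a "window of protection". We determine how much entanglement any state can carry through a weakly disordered edge of length $L$. For $N$ photons of duration $T$ and Schmidt number $S$, we prove that the smallest infidelity is of order $\min\{1,\,L[T^{-2}+(S/T)^{2N}]\}$. The usable window therefore has width $L^{-1/(2N)}$, and it is reached by frequency-bin states built on the roots of Chebyshev polynomials. If the receiver may adjust a delay, Gaussian photon pairs are confined to Schmidt numbers of order $TL^{-1/4}$, whereas pairs with a curved joint spectrum reach $TL^{-1/8}$.**

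Topological edges are attractive channels for entangled light [1–3]. Experiments in one-dimensional lattices have demonstrated protected biphotons [4], recently with high-dimensional entanglement [5].

For two-dimensional lattices, Tschernig *et al.* [1] found that protection and entanglement compete. They simulated a two-parameter family of Gaussian pairs in the Haldane model and identified a spectral window into which a robust state must fit. The analysis was later extended to Laguerre-modulated Gaussians [6]. On the analytical side, Gneiting and co-workers [7] treated dephasing on an edge with linear dispersion, where a mirror symmetry protects certain pair states. Karcher *et al.* [8] estimated the single-photon breakup length caused by the mean disorder-induced dispersion.

These works consider particular states or effective models. They leave open how much entanglement the *best* state can carry, and how that amount depends on distance and photon number. Here we answer these questions for the full lattice, with matching upper and lower bounds.

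Consider a half-plane with sites $s=(x,y,\sigma)$, where $x\in\mathbb Z$, $y\ge0$, and $\sigma$ labels the sublattice. The Hamiltonian $H$ is the restriction of a periodic finite-range Hamiltonian $H_b$, and $H(k)$ is its component with momentum $k$ along the edge. In waveguide arrays, energy stands for the propagation constant and time for the propagation distance. We fix a closed interval $I$ inside a bulk gap and assume a single chiral channel:

**(A)** Each $E\in I$ is an eigenvalue of $H(k)$ for exactly one $k$. This eigenvalue $\varepsilon(k)$ is simple, $\varepsilon'(k)>0$, and the eigenvector $u_k$ is nonzero on infinitely many rows.

For the zigzag edge of the Haldane lattice of Ref. [1], (A) holds on every such interval (Supplementary section VI).

The sites with $1\le x\le L$ and $0\le y<W$ carry independent, identically distributed potentials with $|V_s|\le w$. The support of their distribution is infinite and contains $0$, as for a uniform distribution. We assume $w<w_0$ and $W\ge W_0$, where both thresholds depend only on $H$ and $I$. Constants $c,C>0$ may depend on $H$, $I$, $W$, the distribution and $N$, but never on $L$, $T$, $S$ or the state. We take $L$ larger than such a constant, and write $\mathbb E$ for the disorder average.

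An incoming state is a normalized symmetric amplitude $\psi(\mathbf E)$, $\mathbf E=(E_1,\dots,E_N)$, vanishing outside $I^N$. Its joint spectrum is $d\mu=|\psi|^2d\mathbf E$. Its duration $\|\partial\psi/\partial E_1\|$ is the root-mean-square arrival time of a photon. Its Schmidt number is $1/\mathrm{Tr}\,\rho_1^2$, with $\rho_1$ the one-photon density matrix.

A single channel can only be transmitted with a phase $\theta(E)$ [12,13]. Relative to the clean lattice, the outgoing state is

$$\psi_{\rm out}=e^{i\Theta}\psi,\qquad \Theta(\mathbf E)=\sum_{j=1}^N\theta(E_j).\tag{1}$$

Inside $I$, therefore, no photon is lost and each sample preserves the Schmidt number. The obstacle is that $\theta$ is unknown. We first measure its effect by

$$F=\max_{\|\phi\|=1}\ \mathbb E\,|\langle\phi|\psi_{\rm out}\rangle|^2 .\tag{2}$$

The target $\phi$ may include the mean dispersion, but it is the same for all samples.

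**Theorem 1.** *Let $N\ge2$ and $\Lambda=L\,[\,T^{-2}+(S/T)^{2N}\,]$.*

*(a) Every state of duration at most $T$ and Schmidt number at least $S$ obeys*

$$1-F\ge c\min\{1,\Lambda\},\qquad F\le C\Lambda^{-1/(10N)}.$$

*(b) Whenever $1\le S\le cT$, some state of duration $T$ and Schmidt number at least $S$ obeys $1-F\le C\Lambda$.*

No state has $S>CT$, so this gives the whole trade-off up to constants. For $T\ll\sqrt L$ nothing is protected. For $T\gg\sqrt L$, the largest Schmidt number at a prescribed fidelity $F<1$ is of order $TL^{-1/(2N)}$.

The optimal states are explicit. Let $a^\dagger(E)$ create a photon in a bin of width $\pi/T$ centred at $E$, and put

$$|\Psi\rangle=\frac1{\sqrt K}\sum_{m=1}^K\prod_{j=1}^N a^\dagger(E_{m,j})|0\rangle,\qquad \mathcal C_N\!\Big(\frac{E_{m,j}-E_0}{\delta}\Big)=\frac{m}{2K}.\tag{3}$$

Here $\mathcal C_N$ is the Chebyshev polynomial, and $j$ labels the $N$ roots of the second equation. All $K$ branches share the power sums $\sum_jE_{m,j}^n$ for $n<N$. The Taylor terms of $\theta$ below order $N$ then contribute only a global phase, and the remaining random phase is of order $\sqrt L\,\delta^N$.

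For $N=2$ this is the familiar odd-order cancellation of frequency-anticorrelated pairs, a relative of the effects in Refs. [9,10]. Cancelling Taylor coefficients of noise is also used in distributed sensing [11], and sets with equal power sums are the subject of the classical Prouhet–Tarry–Escott problem. Part (a) shows that no other encoding improves the exponent. Allowing $N$ to grow nearly removes the trade-off: with $N=O(\ln L)$ and $T\gg\sqrt L\ln L$, the states (3) reach $S\sim T/\ln L$ with $F\to1$ (Supplementary section IV).

Next we turn to the fidelity used in Ref. [1]. It compares the output with the clean-lattice state at an adjustable propagation distance. For pairs, optimizing this distance in each sample gives

$$F^\sharp=\mathbb E\,\sup_\tau\big|\langle\psi|e^{-i\tau(E_1+E_2)}|\psi_{\rm out}\rangle\big|^2 .\tag{4}$$

**Theorem 2.** *Let $N=2$.*

*(a) Suppose that $|\psi|^2$ is at most $B$ times a probability density under which $E_1+E_2$ and $E_1-E_2$ are independent Gaussians. If the state has duration at most $T$ and Schmidt number at least $S$, then*

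$$F^\sharp\le C_B\,\big(TL^{-1/4}/S\big)^{1/2}.$$

*(b) Whenever $1\le S\le cT$, some pair state of duration $T$ and Schmidt number at least $S$ obeys*

$$1-F^\sharp\le C\,[\,L^2/T^2+L\,(S/T)^8\,].$$

Part (a) covers the continuum form of the correlated, separable and anticorrelated Gaussians of Ref. [1], restricted to the gap (Supplementary section VI). For $T\gg L$, the states in (b) carry a Schmidt number larger than any of these by a factor of order $L^{1/8}$, at equal duration and fidelity.

The gain comes from bending the spectral ridge. On the straight ridge $E_1+E_2=\text{const}$, a delay is only a global phase. On a parabolic ridge, the total energy varies as $(E_1-E_2)^2$, and so does the leading random phase. The delay can then cancel that phase, which leaves a quartic error.

High-dimensional frequency-bin pairs are available on chip [18], although a curved ridge requires shaping the total energy of the pair. Our results also have limits. They concern complete passage along a half-plane, with bounded disorder below $w_0$, so they do not cover the unbounded Gaussian disorder simulated in Ref. [1]. We have not evaluated the constants. Theorem 1 is sharp in order, but we do not claim that the exponent $1/8$ in Theorem 2 is optimal.

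In summary, the whole gap is protected against loss, while the window protected against dephasing shrinks with distance. Its width is set by the number of photons and by the shape of their joint spectrum. Natural next steps are the optimal exponent when the receiver can adjust several parameters, and edges with more than one channel.

# Supplementary Information

## I The transmission phase

We use an imaginary gauge transformation, an idea taken from Refs. [14].

For real $k$ and $E\in I$, either $H(k)-E$ is invertible or $E$ is a simple isolated eigenvalue. In the second case, $\mathrm{Im}\,\varepsilon(k-i\eta)=-\eta\varepsilon'(k)+O(\eta^2)$. By compactness, there is a complex neighbourhood of $I$ in which, for all real $k$ and small $\eta\ge0$, the spectrum of $H(k-i\eta)$ satisfies $\mathrm{Im}\,z\le-c\eta$.

Fix such an $\eta>0$, and let $R(z)$ be the operator with momentum components $[H(k-i\eta)-z]^{-1}$. It is bounded and analytic near $I$. For $\mathrm{Im}\,z>0$, shifting the $k$ contour relates it to $G=(H-z)^{-1}$:

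$$G(s,s';z)=e^{\eta(x-x')}R(s,s';z).\tag{5}$$

Set $w_0=1/\max_{E\in I}\|R(E)\|$. For $w<w_0$ we can choose $\gamma>0$ and a closed rectangle $\Omega$, symmetric about the real axis and with $I$ in its interior, such that

$$R^V=\sum_{n\ge0}R(-VR)^n$$

converges uniformly on $\Omega$ for all potentials bounded by $w$, also with $\eta$ replaced by $\eta\pm\gamma$. This replacement multiplies the kernel by $e^{\mp\gamma(x-x')}$. Hence

$$|R^V(s,s';z)|\le Ce^{-\gamma|x-x'|}.\tag{6}$$

For $\mathrm{Im}\,z>0$, Eq. (5) gives $R^V(s,s;z)=\langle s|(H+V-z)^{-1}|s\rangle$. Therefore $\mathrm{Im}\,R^V(s,s;E)\ge0$ on $I$.

Since $V$ has finite rank, the wave operators exist and are complete. The Birman–Krein formula [12] states that the scattering matrix has determinant $\overline{D(E)}/D(E)$ for almost every $E$, where $D(E)=\det[1+VG(E+i0)]$. By (A), this matrix is the number $e^{i\theta(E)}$, which gives Eq. (1). By Eq. (5), $D=\det(1+VR)$. We can thus take

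$$\theta(z)=i\big[\Phi(z)-\overline{\Phi(\bar z)}\big],\qquad \Phi=\mathrm{Tr}\ln(1+VR),$$

which is analytic on $\Omega$. With $\partial_s=\partial/\partial V_s$, we have $\partial_s\Phi=R^V(s,s)$ and $\partial_s\partial_{s'}\Phi=-R^V(s,s')R^V(s',s)$. So, uniformly on $\Omega$,

$$|\partial_s\theta|\le C,\qquad |\partial_s\partial_{s'}\theta|\le Ce^{-2\gamma|x-x'|}.\tag{7}$$

We will repeatedly use a consequence of the Efron–Stein inequality [15]. If $X$ is a function of independent potentials and $|\partial_sX|\le b_s$, then $\mathrm{Var}\,X\le2w^2\sum_sb_s^2$.

## II Spectral configurations

For $\mathbf E,\tilde{\mathbf E}\in I^N$, define

$$d=\max_{1\le n\le N}\Big|\sum_jE_j^n-\sum_j\tilde E_j^n\Big|,\qquad \Delta=\Theta(\mathbf E)-\Theta(\tilde{\mathbf E}).$$

By Newton's identities, the coefficients of $P(z)=\prod_j(z-E_j)$ and $\tilde P(z)=\prod_j(z-\tilde E_j)$ differ by at most $Cd$. For $f$ analytic on $\Omega$, it follows that

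$$\Big|\sum_jf(E_j)-\sum_jf(\tilde E_j)\Big|=\frac1{2\pi}\Big|\oint_{\partial\Omega}f\Big(\frac{P'}P-\frac{\tilde P'}{\tilde P}\Big)dz\Big|\le Cd\,\sup_\Omega|f|.$$

Applying this to the derivatives in Eq. (7) gives

$$|\partial_s\Delta|\le Cd,\qquad|\partial_s\partial_{s'}\Delta|\le Cd\,e^{-2\gamma|x-x'|},\qquad\mathrm{Var}\,\Delta\le CLd^2.\tag{8}$$

The next lemma shows that a short or highly entangled state must be spread out in the distance $d$.

**Lemma 1.** *Suppose $\psi$ has duration at most $T$ and Schmidt number at least $S$. For every measurable set $J$ of energies,*

$$\mu(E_1\in J)\le\big(8|J|T/\pi S\big)^{2/5}.\tag{9}$$

*With $r_*=\max\{1/T,(S/T)^N\}$, every $\tilde{\mathbf E}$ and $r>0$ satisfy*

$$\mu(d\le r)\le C(r/r_*)^{2/(5N)}.\tag{10}$$

*Proof.* We use a Hilbert–Schmidt argument in the manner of Ref. [16]. Let $\Pi$ project onto energies in $J$, and put $m=\mathrm{Tr}\,\rho_1\Pi$. Let $\Pi'$ project onto arrival times $|t|\le t_0=2T/\sqrt m$. The Cauchy–Schwarz and Chebyshev inequalities give

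$$|\mathrm{Tr}\,\rho_1\Pi(1-\Pi')|\le\sqrt m\;T/t_0=m/2 .$$

Therefore

$$m/2\le|\mathrm{Tr}\,\rho_1\Pi\Pi'|\le\|\rho_1\|_2\|\Pi\Pi'\|_2\le(|J|t_0/\pi S)^{1/2},$$

which is Eq. (9). Taking $J=I$ shows that $S\le CT$.

If $d\le r$, then $|\tilde P(E_1)|=|\tilde P(E_1)-P(E_1)|\le Cr$. So $E_1$ lies within $(Cr)^{1/N}$ of one of the $\tilde E_j$, and Eq. (9) gives $\mu(d\le r)\le C(Tr^{1/N}/S)^{2/5}$.

Finally, apply $\sup|f|^2\le\|f\|\|f'\|$ in the variable $E_1$ and integrate over the other energies. This bounds the probability density of $\sum_jE_j$ by $T$, so $\mu(d\le r)\le\min\{1,2rT\}$. The two bounds together imply Eq. (10). ∎

## III Decay of coherence

We now show that the disorder dephases any two configurations with $d>0$. We begin with one site. Call $s=(x,y,\sigma)$ *quiet* if $|V_{s'}|\le w_1$ at all other sites within $\ell_1$ columns of it.

**Lemma 2.** *There are constants $w_1,\ell_1>0$ with the following property. For any $\mathbf E,\tilde{\mathbf E}$ one can choose $o=(y,\sigma)$, with $y<W_0$, such that at every quiet site $s=(x,o)$ with $1\le x\le L$, the average over $V_s$ alone obeys*

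$$1-|\mathbb E_s\,e^{i\Delta}|^2\ge cd^2 .$$

*Proof. Step 1: the clean lattice.* Let $g_o(z)=R(s,s;z)$. On $I$ we have $\mathrm{Im}\,g_o=|u_k(o)|^2/2\varepsilon'(k)$.

The half-line and bulk operators at momentum $k-i\eta$ differ by a finite-rank coupling across the boundary. By the resolvent identity, $g_o$ therefore converges uniformly near $I$ to the bulk Green function as $y\to\infty$. On $I$, the latter has derivative $\|(H_b-E)^{-1}|s\rangle\|^2>0$. Hence $\mathrm{Re}\,g_o'>0$ on $I$ for all deep enough rows.

By (A) and compactness, there is a finite set $\mathcal O$ of such deep positions for which $\max_{o\in\mathcal O}\mathrm{Im}\,g_o>0$ throughout $I$. We choose $W_0$ to exceed their depths. By continuity, there are $c_1,\alpha>0$ such that:

- Every $o\in\mathcal O$ has $\mathrm{Re}\,g_o'\ge2c_1$ on a convex neighbourhood $\Omega'$ of $I$ lying strictly inside $\Omega$.
- Every rectangle $[a_1,a_2]\times[-\alpha,\alpha]$ that meets $I$ and has $a_2-a_1\le2\alpha$ lies in $\Omega'$, and some $o\in\mathcal O$ has $\mathrm{Im}\,g_o\ge2c_1$ on it.

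*Step 2: the choice of $o$.* In each interval $[l\alpha,(l+1)\alpha]$, $l\in\mathbb Z$, pick a point at distance at least $\alpha/8N$ from all $2N$ energies. Consecutive points define rectangles as above, of which boundedly many meet $I$. Let $n$ attain the maximum in $d$. One rectangle $\Gamma$ then satisfies

$$\Big|\sum_{E_j\in\Gamma}E_j^n-\sum_{\tilde E_j\in\Gamma}\tilde E_j^n\Big|\ge cd.\tag{11}$$

Choose the $o$ that belongs to $\Gamma$. Let $g(z)=R^V(s,s;z)$, evaluated with $V_s=0$. At a quiet site, Eq. (6) and $R^V-R=-RVR^V$ give $g-g_o=O(w_1+e^{-2\gamma\ell_1})$ on $\Omega$. For small $w_1$ and large $\ell_1$, we thus have $\mathrm{Im}\,g\ge c_1$ on $\Gamma$ and $\mathrm{Re}\,g'\ge c_1$ on $\Omega'$. The second bound implies $|g(z)-g(z')|\ge c_1|z-z'|$ on $\Omega'$.

*Step 3: recovering the energies.* Setting $V_s=v$ multiplies $D$ by $1+vg$. Put $g_j=g(E_j)$, $\tilde g_j=g(\tilde E_j)$ and

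$$Q(v)=\prod_j(1+vg_j)(1+v\overline{\tilde g_j}),$$

and let $Q^*$ have the conjugate coefficients. Up to a phase independent of $v$, $e^{i\Delta}=Q^*(v)/Q(v)$.

Write $\zeta=\mathbb E_s(Q^*/Q)$ and $a^2=1-|\zeta|^2$. Then $\mathbb E_s|Q^*-\zeta Q|^2\le Ca^2$. Because the distribution has infinite support, the root mean square is a norm on polynomials of degree at most $2N$. All coefficients of $Q^*-\zeta Q$ are therefore $O(a)$. The constant coefficient is $1-\zeta$, so all coefficients of $Q^*-Q$ are $O(a)$ as well.

Now consider

$$U(z)=\frac{Q(-1/g(z))}{Q^*(-1/g(z))}=\prod_j\frac{[g(z)-g_j]\,[g(z)-\overline{\tilde g_j}]}{[g(z)-\tilde g_j]\,[g(z)-\overline{g_j}]}.$$

Since $\mathrm{Im}\,g_j\ge0$ and $\mathrm{Im}\,\tilde g_j\ge0$, the factors containing conjugates have modulus at least $c_1$ on $\Gamma$. The zeros and poles of $U$ in $\Gamma$ are thus the $E_j$ and $\tilde E_j$ lying there, counted with multiplicity. On $\partial\Gamma$ all factors are bounded below, so $U=1+O(a)$.

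If $a$ is below a suitable constant, $\ln U$ is single-valued on $\partial\Gamma$. By the argument principle, the left side of Eq. (11) then equals

$$\frac n{2\pi}\Big|\oint_{\partial\Gamma}z^{n-1}\ln U\,dz\Big|\le Ca .$$

Hence $a\ge cd$. If $a$ exceeds that constant, the same conclusion holds because $d$ is bounded. ∎

**Lemma 3.** *The coherence $\chi=\mathbb E\,e^{i\Delta}$ satisfies*

$$1-|\chi|\ge c\min\{1,Ld^2\},\qquad|\chi|\le Ce^{-c\sqrt L\,d}.$$

*Proof.* Take $o$ from Lemma 2. Select the sites $s_l=(l\ell,o)$, $l=1,\dots,n$, with $\ell>2\ell_1$ and $n\ell\le L$, and condition on all other potentials.

Let $f_l(V_{s_l})$ be the value of $\Delta$ when the other selected potentials are set to zero. Write $\Delta=\text{const}+X+Y$, where $X=\sum_l(f_l-\mathbb Ef_l)$ and $Y$ has mean zero. Equation (8) gives $|\partial_{s_l}X|\le Cd$ and $|\partial_{s_l}Y|\le Cd\,e^{-2\gamma\ell}$. Hence

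$$\mathbb EX^2\le Cnd^2,\qquad \mathbb EY^2\le Cnd^2e^{-4\gamma\ell}.$$

Expanding $e^{iY}$ to first order and using $\mathbb EY=0$,

$$|\mathbb Ee^{i(X+Y)}-\mathbb Ee^{iX}|\le\mathbb E|XY|+\tfrac12\mathbb EY^2\le Cnd^2e^{-2\gamma\ell}.$$

The average $\mathbb Ee^{iX}$ factorizes, and by Lemma 2 each quiet site contributes a factor of modulus at most $1-cd^2$. The selected sites are quiet independently, each with probability bounded below, because $0$ lies in the support. Averaging over the remaining potentials gives

$$|\chi|\le e^{-cnd^2}+Cnd^2e^{-2\gamma\ell},\tag{12}$$

with constants independent of $n$ and $\ell$.

For the first claim, take $n=\min\{\lfloor L/\ell\rfloor,\lceil d^{-2}\rceil\}$. Then $nd^2$ is bounded, so $1-e^{-cnd^2}\ge c'nd^2$. A large fixed $\ell$ makes the last term of Eq. (12) smaller than $c'nd^2/2$, and the claim follows.

For the second claim we may assume that $\sqrt L\,d$ is large. Take $\ell=\lceil\sqrt L\,d\rceil$ and $n=\lfloor L/\ell\rfloor$. Then $nd^2$ is comparable to $\sqrt L\,d$, and both terms of Eq. (12) are at most $Ce^{-c\sqrt L\,d}$. ∎

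## IV Proof of Theorem 1

*Part (a).* The averaged output $\bar\rho$ has kernel $\psi(\mathbf E)\overline{\psi(\tilde{\mathbf E})}\,\chi$, and $F$ is its largest eigenvalue. Therefore

$$F^2\le\mathrm{Tr}\,\bar\rho^{\,2}=\iint|\chi|^2\,d\mu\,d\mu .$$

Note that $Lr_*^2\le\Lambda\le2Lr_*^2$. By Eq. (10), at least half of the weight $d\mu\,d\mu$ has $d\ge cr_*$. The first bound of Lemma 3 then gives $1-F^2\ge c\min\{1,\Lambda\}$. The second bound and Eq. (10) give

$$F^2\le C\int_0^\infty\sqrt L\,e^{-c\sqrt L\,r}\,(r/r_*)^{2/(5N)}\,dr\le C\Lambda^{-1/(5N)} .$$

*Part (b).* Give the bin centred at $E$ the amplitude $(2T/\pi)^{1/2}\cos[T(E'-E)]$ for $|E'-E|\le\pi/2T$. If the $NK$ bins in Eq. (3) are disjoint, $\Psi$ has duration $T$. Removing a photon from different bins leaves orthogonal states, so $\rho_1$ has $NK$ equal eigenvalues and the Schmidt number is $NK$.

Take $E_0$ at the centre of $I$, $K=\lceil S/N\rceil$ and $\delta=2\pi N^2K/T$. Each equation $\mathcal C_N(\xi)=m/2K$ has $N$ distinct roots in $(-1,1)$. Between any two of the $NK$ roots, $\mathcal C_N$ varies by at least $1/2K$. Since $|\mathcal C_N'|\le N^2$ on $[-1,1]$, the bin centres are at least $\pi/T$ apart. The bins lie in $I$ when $S\le cT$.

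The polynomials $\prod_j(z-E_{m,j})$ for different $m$ differ only in their constant terms, and by at most $\delta^N$. Hence $d\le C(\delta^N+1/T)$ for any two points in the support of $\Psi$. Choosing $\phi=e^{i\mathbb E\Theta}\Psi$ and using Eq. (8), we obtain

$$F\ge\iint\mathbb E\cos(\Delta-\mathbb E\Delta)\,d\mu\,d\mu\ge1-\tfrac12\sup\mathrm{Var}\,\Delta\ge1-C\Lambda.\qquad∎$$

*Growing photon number.* Now fix $\delta$ with $[E_0-\delta,E_0+\delta]$ in the interior of $I$, and take $K=\lfloor\delta T/2\pi N^2\rfloor$. By Eq. (7) and analyticity, the Chebyshev coefficients of $\partial_s\theta$ on this interval are at most $C\varrho^{-n}$, for some $\varrho>1$.

The roots of $\mathcal C_N(\xi)=\cos\varphi$ are $\xi_j=\cos[(\varphi+2\pi j)/N]$. Thus $\sum_j\mathcal C_n(\xi_j)=0$ unless $N$ divides $n$. It follows that $|\partial_s\Delta|\le CN(\varrho^{-N}+1/T)$ on the support, and

$$1-F\le CLN^2(\varrho^{-2N}+T^{-2}),$$

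with $C$ independent of $N$. For $N=\lceil\ln L/\ln\varrho\rceil$ and $T\gg\sqrt L\ln L$, this tends to zero, while $S=NK$ is of order $T/\ln L$.

## V Proof of Theorem 2

*Part (a).* Of the variables $E_1\pm E_2$, let $u$ be one with the larger standard deviation $\delta$, and let $f(u)$ be its Gaussian density. On a line where the other variable is fixed, $E_1+E_2$ is affine in $u$, and $E_1^2+E_2^2$ equals $u^2/2$ plus a constant. The modulus of the overlap in Eq. (4) is at most $B$ times the Gaussian average, over such lines, of

$$Z=\sup_\tau\Big|\int f(u)\,b(u)\,e^{i\Theta(u)-i\tau u}\,du\Big|.$$

Here $0\le b\le1$ is deterministic and vanishes outside $I^2$.

We remove $\tau$ by Weyl differencing. Write $f(u+\nu)f(u)=p(\nu)f_\nu(u)$, where $p$ and $f_\nu$ are Gaussian densities of variances $2\delta^2$ and $\delta^2/2$. Squaring $Z$ and applying Jensen's inequality gives

$$Z^4\le\int d\nu\,p(\nu)\,\Big|\int f_\nu(u)\,b(u+\nu)\,b(u)\,e^{i[\Theta(u+\nu)-\Theta(u)]}\,du\Big|^2 .$$

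Expanding the square produces the phase

$$\Theta(u+\nu)+\Theta(u')-\Theta(u)-\Theta(u'+\nu).$$

This is a difference $\Delta$ between two four-photon configurations whose second power sums differ by $\nu(u-u')$. Lemma 3 with $N=4$ bounds its coherence by $C(\sqrt L\,|\nu|\,|u-u'|)^{-1/2}$. Both $\nu$ and $u-u'$ are centred Gaussians of width comparable to $\delta$, so $\mathbb EZ^4\le C(\delta^2\sqrt L)^{-1/2}$. Consequently,

$$F^\sharp\le CB^2(\delta L^{1/4})^{-1/2}.$$

By Chebyshev's inequality, $E_1$ lies in an interval of length $C_B\delta$ with probability at least $1/2$. Equation (9) then gives $\delta\ge S/(C_BT)$, which proves (a).

*Part (b).* We first isolate the mean phase. By Eq. (7) and translation invariance, the mean changes of $\theta$ on adding the $L$-th and the $(L+1)$-th disordered column differ by $O(e^{-2\gamma L})$. Hence $\mathbb E\theta=Lh+O(1)$ on $\Omega$, with $h$ analytic, real on $I$ and independent of $L$.

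Put $f=\theta-Lh$ and $\|f\|=\sup_{\Omega'}|f|$. Equation (7) gives $\|f\|\le CL$ in every sample. The variance bound and Cauchy's formula give $\mathbb E\|f\|^2\le CL$.

If $h$ is not affine, set $q(E)=E+a\,h(E)$. If it is affine, set $q(E)=E+aE^2$. In either case take $a>0$ small enough that $q'>0$ on $I$, and choose an interior point $E_0$ with $q''(E_0)\ne0$. With $q_0=q(E_0)$ and $e=q^{-1}$, define the ridge

$$E^\pm(\kappa)=e(q_0\pm\kappa).$$

Along it $q(E^+)+q(E^-)$ is constant. Therefore $L[h(E^+)+h(E^-)]$ is an affine function of $E^++E^-$, and a delay of size $O(L)$ removes it exactly.

For the fluctuating part, Taylor's theorem gives

$$\begin{aligned}E^++E^-&=2E_0+e''(q_0)\,\kappa^2+O(\kappa^4),\\ f(E^+)+f(E^-)&=2f(E_0)+(f\circ e)''(q_0)\,\kappa^2+O(\|f\|\kappa^4).\end{aligned}$$

Since $e''(q_0)\ne0$, the further delay $(f\circ e)''(q_0)/e''(q_0)=O(\|f\|)$ cancels the quadratic term.

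Now use the bin state of Eq. (3), with $K=\lceil S/2\rceil$ and the centres replaced by $E^\pm(m\delta/K)$, $m=1,\dots,K$. Choosing $\delta=CK/T$ makes the bins disjoint, so the duration is $T$ and the Schmidt number is $2K$. Let $\tau$ be the sum of the two delays. At the bin centres, $\Theta-\tau(E_1+E_2)$ is constant up to $O(\|f\|\delta^4)$. Within the bins it varies by $O(L/T)$, because $|\theta'|+|\tau|\le CL$. Thus

$$1-F^\sharp\le C\,\big[\delta^8\,\mathbb E\|f\|^2+L^2/T^2\big]\le C\,\big[L(S/T)^8+L^2/T^2\big].\qquad∎$$

## VI The Haldane lattice

The edge dispersion of this model is known [17]. We include the calculation to verify (A) for the couplings of Ref. [1], namely $\kappa_1=1$ and $|\kappa_2|=1/5$.

Take the rows to be zigzag chains, and put $a=2\cos(k/2)$, $m=\frac25\sin(k/2)$ and $r=\sqrt{1+4m^2}$. The bulk Hamiltonian is $\mathbf n\cdot\boldsymbol\sigma$, with

$$\mathbf n=\big(a+\cos k_y,\ \sin k_y,\ m(a-2\cos k_y)\big).$$

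Since $|\mathbf n|=1$ at $(k,k_y)=(0,\pi)$, the gap lies within $(-1,1)$. A rotation about $\sigma_y$ brings the half-line operator to the form

$$H(k)=\begin{pmatrix}\epsilon&A\\A^\dagger&-\epsilon\end{pmatrix},\qquad \epsilon=\frac{6\sin k}{5r}.$$

Here $A$ is the Toeplitz operator with symbol $A(k_y)=\beta+r\cos k_y\pm i\sin k_y$, and $\beta=a(1-2m^2)/r$.

We have $H(k)^2=\epsilon^2+\mathrm{diag}(AA^\dagger,A^\dagger A)$. The two blocks equal $\mathcal T-b_\pm|0\rangle\langle0|$, where $\mathcal T$ has symbol $|A(k_y)|^2$ and $b_\pm=(r\pm1)^2/4$. An eigenvalue $E$ in the gap yields an eigenvalue $\nu=E^2-\epsilon^2<\min|A(k_y)|^2$ of one block. If $\nu\ne0$, it belongs to both blocks. This would require $b_\pm\langle0|(\mathcal T-\nu)^{-1}|0\rangle=1$ for both signs, which is impossible.

Gap states therefore come only from the kernels of $A$ and $A^\dagger$. There is exactly one kernel vector when the symbol winds, that is, when $|\beta|<r$, and none when $|\beta|>r$. Its energy is $\epsilon$, up to a fixed sign. It obeys a three-term recurrence with nonzero outer coefficients $(r\pm1)/2$, so it occupies infinitely many rows.

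With $\xi=|\cos(k/2)|$, the condition $|\beta|<r$ reads

$$2\xi\,(0.68+0.32\,\xi^2)<1.64-0.64\,\xi^2 .$$

It holds for $\xi\le1/\sqrt2$ and fails for $\xi\ge3/4$. Between these values $|\epsilon|>1.03$, which is outside the gap. For $\xi<1/\sqrt2$, that is, for $|k-\pi|<\pi/2$,

$$\epsilon=-\frac{1.2\,\sin(k-\pi)}{\sqrt{1+0.64\cos^2[(k-\pi)/2]}}$$

has nonzero derivative and sweeps through $[-1,1]$. Orienting $x$ along the group velocity, we obtain (A) throughout the gap.

Finally, $\varepsilon$ is odd about $k=\pi$. On a window $I$ symmetric about $0$, the quantities $|E_1+E_2|$ and $|E_1-E_2|$ are thus comparable to $|k_1+k_2-2\pi|$ and $|k_1-k_2|$. Every state that is Gaussian in these two momenta, restricted to $I^2$, therefore meets the hypothesis of Theorem 2(a), with $B$ independent of its widths.
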